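\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\eT}{\mathbf{T}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\diag}{\operatorname{diag}}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\G{\Gamma}
\def\la{\lambda}
\def\Lm{\Lambda}
\def\om{\omega}
\def\Om{\Omega}
\def\s{\sigma}
\def\t{\tau}
\def\ve{\varepsilon}
\def\wh{\widehat}
\def\wt{\widetilde}

\newtheorem{Tm}{Theorem}[section]
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Pn}[Tm]{Proposition}
\newtheorem{Cy}[Tm]{Corollary}
\newcommand{\bpr}{\noindent\textbf{Proof.}\ }
\newcommand{\epr}{\hfill$\Box$\medskip}
\newcommand{\Part}[1]{\smallskip\noindent\textit{Part #1.}}

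\title{Krein systems without positivity:\\ indefinite accelerants and\\ potentials with quantized poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Krein's correspondence between accelerants and potentials is extended to all hermitian matrix kernels, with no assumption of positivity or invertibility. A matrix function is shown to be the potential of such a kernel, locally in $L^p$ with $1<p<\infty$, if and only if it is locally in $L^p$ apart from isolated simple poles whose residues have integer singular values. The potentials of integrable kernels, and those of continuous kernels with a possible jump at the origin, are characterized as well. The integers add up to the number of negative eigenvalues of the convolution operator. All accelerants of a given potential are constructed: they are parametrized by one explicit nilpotent group for each pole.
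\end{abstract}

\section{Introduction}\label{intro}

Let $0<\eT\le\infty$, and let $k$ be a locally integrable $r\times r$ matrix function on $(-\eT,\eT)$ with $k(-t)=k(t)^*$. We call such a function a \emph{hermitian kernel}. For $0<\t<\eT$ it defines a selfadjoint operator on $L^2_r(0,\t)$,
\begin{equation}\label{defT}
(T_\t f)(t)=f(t)-\int_0^\t k(t-s)f(s)\,ds .
\end{equation}
The point $\t$ is \emph{regular} if $T_\t$ is invertible, and \emph{singular} otherwise. For regular $\t$ let $\g_\t(t,s)$ be the resolvent kernel, so that $\g_\t(\cdot,0)$ is the integrable solution of $T_\t\g_\t(\cdot,0)=k$, and put
\begin{equation}\label{defa}
a(\t)=\g_\t(\t,0)=k(\t)+\int_0^\t k(\t-s)\g_\t(s,0)\,ds .
\end{equation}
We shall see that this defines $a$ almost everywhere. The function $a$ is the \emph{potential} of $k$, and $k$ is an \emph{accelerant} of $a$. By a discovery of M.G.~Krein \cite{K}, the resolvent kernels solve a differential system with coefficient $a$. We write the Krein system in its equivalent Dirac form
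\begin{equation}\label{dirac}
u'=(i\la j+V)u,\qquad j=\begin{bmatrix}I&0\\0&-I\end{bmatrix},\quad V=\begin{bmatrix}0&a\\a^*&0\end{bmatrix}.
\end{equation}

In what follows $\cX$ stands either for $L^p$, $1\le p<\infty$, or for the space $C$ of continuous functions. A function is \emph{of class} $\cX$ on an interval if it belongs to $\cX$ on each compact subinterval. A hermitian kernel is of class $\cX$ if its restriction to $(0,\eT)$ extends to a function of class $\cX$ on $[0,\eT)$. Thus a kernel of class $C$ may jump at the origin.

For kernels without singular points, that is, when all $T_\t$ are strictly positive, the theory is complete: the map $k\mapsto a$ is a bijection from these kernels of class $\cX$ onto the functions of class $\cX$ on $[0,\eT)$. For $\cX=C$ this is the theorem of Alpay, Gohberg, Kaashoek, Lerer and Sakhnovich \cite{AGKLS1,AGKLS2}, which is our starting point. For $\cX=L^p$ see Puyda \cite{P}, and also \cite{D,MP}.

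Positivity is a severe restriction. It fails already for $k\equiv1$, whose potential is $1/(1-\t)$. The study of kernels with singular points goes back to Krein and Langer \cite{KL}. The present paper answers the two basic questions about them. Which functions are potentials? And to what extent does a potential determine its accelerant?

We say that $a$ has a \emph{quantized pole of class} $\cX$ at $\s$ if, in a two-sided neighbourhood of $\s$,
\begin{equation}\label{pole}
a(\t)=\frac{R(\t)}{\t-\s}+b(\t),\qquad b\in\cX,
\end{equation}
where the singular values of $R(\t)$ are fixed integers $d_1\ge\dots\ge d_r\ge0$ with $d_1\ge1$, and the following holds.
\begin{itemize}
\item If $\cX=L^p$, then $R$ is absolutely continuous and $R'\in L^p$.
\item If $\cX=C$, then $R$ is constant, and the improper integrals of
\begin{equation}\label{condC}
\frac{R^*b(\t)+b(\t)^*R}{\t-\s}\qquad\text{and}\qquad\frac{b(\t)R^*+Rb(\t)^*}{\t-\s}
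\end{equation}
converge at $\s$ from either side.
\end{itemize}
The matrix $R(\s)$ is the \emph{residue}, and $n_\s=d_1+\dots+d_r$ is the \emph{weight} of the pole. For $1<p<\infty$ Hardy's inequality allows one to take $R$ constant. For $p=1$ it does not. We denote by $\cP(\cX)$ the set of functions on $[0,\eT)$ which are of class $\cX$ outside a subset of $(0,\eT)$ without accumulation points in $[0,\eT)$, and which have a quantized pole of class $\cX$ at each point of this subset.

\begin{Tm}\label{main1}
An $r\times r$ matrix function $a$ is the potential of a hermitian kernel of class $\cX$ if and only if $a\in\cP(\cX)$. For every such kernel the singular points are exactly the poles of $a$, one has $\dim\ker T_\s=n_\s$, and the number of negative eigenvalues of $T_\t$ equals $\sum_{\s<\t}n_\s$.
\end{Tm}

To state the second theorem, list the numbers $\pm d_1,\dots,\pm d_r$ of a pole $\s$ as $\a_1,\dots,\a_{2r}$, and put
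\begin{equation}\label{dims}
\nu_\s=\sum_{\a_i>\a_l}(\a_i-\a_l),\qquad \nu^0_\s=\sum_{\a_i>\a_l}(\a_i-\a_l-1),
\end{equation}
the sums being taken over pairs of indices. In the scalar case $\nu_\s=2d_1$ and $\nu_\s^0=2d_1-1$.

\begin{Tm}\label{main2}
Let $a\in\cP(\cX)$.
\begin{itemize}
\item[\textup{(i)}] If $\cX=L^p$, the accelerants of $a$ of class $\cX$ are in one-to-one correspondence with a product $\prod_\s\cN_\s$ over the poles. Here $\cN_\s$ is a nilpotent group of matrix polynomials in $1/\la$, diffeomorphic to $\mathbb{R}^{\nu_\s}$.
\item[\textup{(ii)}] If $\cX=C$, the same holds with subgroups $\cN^0_\s$ diffeomorphic to $\mathbb{R}^{\nu^0_\s}$.
\item[\textup{(iii)}] Two accelerants $k$, $\wt k$ of $a$ of class $\cX$ coincide if at every pole $\s$ one has $k(t)-\wt k(t)=o\big((t-\s)^{2d_1-1}\big)$ as $t\downarrow\s$.
\end{itemize}
In particular, the accelerant of class $\cX$ is unique if and only if $a$ has no poles, while at most one of them is infinitely differentiable on $(0,\eT)$.
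\end{Tm}

The groups and the correspondence are given explicitly in Section~\ref{secacc}. Theorem~\ref{main1} also adds to the positive theory, since it describes the boundary of the set of classical accelerants.

\begin{Cy}\label{cor}
Let $\s>0$ and $1\le p<\infty$. The map $k\mapsto a$ is a bijection from the hermitian kernels in $L^p(-\s,\s)$ for which $T_\s$ is nonnegative but not invertible onto the functions of class $L^p$ on $[0,\s)$ which have, from the left, a quantized pole of class $L^p$ at $\s$.
\end{Cy}

Let us indicate the relation to earlier work. Krein and Langer \cite{KL} developed the theory of scalar indefinite accelerants, of their singular points and of the associated orthogonal functions; an example with a singularity is worked out in \cite{LLS}. Rovnyak and L.A.~Sakhnovich \cite{RS1,RS2} constructed canonical systems with singularities from indefinite spectral data, and matrix Dirac systems with singularities and rational data are solved explicitly in \cite{FKS}. In the Kaltenb\"ack--Woracek theory of $2\times2$ indefinite canonical systems \cite{KW} each singularity carries finitely many interface parameters, whose effect on the Weyl coefficient is computed in \cite{LW}. This is the closest precedent for Theorem~\ref{main2}; see also \cite{GY} for $2\times2$ Dirac systems with matching conditions. Quantized poles, and their link with negative squares, are familiar for meromorphic potentials without monodromy \cite{GN}. To our knowledge, none of these works identifies the potentials which correspond to a given class of kernels, even for $r=1$. Note that in the $L^p$ classes no condition on the monodromy survives, except the one on the residue.

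Two known methods are used. One is the generalized B\"acklund--Darboux transformation of A.L.~Sakhnovich (see \cite{S}). The other is the lowering of a Bessel singularity by double commutation, an idea of Krein which was carried out for scalar radial Dirac operators in \cite{AHM,BEKT}. Here it has to be done for matrix residues, on both sides of the pole at once, and without leaving the class $\cX$.

There are six further sections. Section~\ref{secfund} shows how a kernel is read off from a fundamental solution. In Section~\ref{secdarb} the potential of an arbitrary hermitian kernel is written as a Darboux transform of a potential without poles. The singularities of such transforms are found in Section~\ref{secdir}, which settles the direct problem. Section~\ref{secrem} contains the converse local statement, that every quantized pole can be removed. The proofs of the main theorems are completed in Section~\ref{secacc}, and the last section treats the example $k\equiv1$.

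\section{The fundamental solution}\label{secfund}

From now on $p=2$ if $\cX=C$. We write $F^\sharp(\la)=F(\bar\la)^*$, and call $F$ \emph{$j$-unitary} if $F^\sharp jF=j$. The function $V$ in \eqref{dirac} will be called a potential too. Its transition matrix $M(\t,\s,\la)$, normalized by $M(\s,\s,\la)=I$, is $j$-unitary. The argument $\la$ is often omitted.

We begin with a standard splitting of a hermitian kernel $k\in L^1(-L,L)$. Its Fourier coefficients are hermitian matrices. Taking a Fej\'er mean and diagonalizing its coefficients, we get
\begin{equation}\label{split}
k(t)=k_0(t)+\sum_{l=1}^n\epsilon_l\,e^{2i\la_lt}h_lh_l^*,\qquad \int_{-L}^L\|k_0(t)\|\,dt<\tfrac13 .
\end{equation}
Here $\la_l$ is real, $\epsilon_l=\pm1$, and the vectors $h_l\in\BC^r$ belonging to one value of $\la_l$ are linearly independent. For absolutely continuous $g$,
\begin{equation}\label{Tprime}
(T_\t g)'(t)=(T_\t g')(t)-k(t)g(0)+k(t-\t)g(\t).
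\end{equation}
Hence the Neumann series inverts the operator $T^0_\t$ of $k_0$ on $L^1$, on $L^2$, on $C$, and on the absolutely continuous functions with the norm $\|g\|_\infty+\|g'\|_1$. The difference $T_\t-T^0_\t$ has finite rank and smooth range. Therefore every integrable solution of $T_\t g=0$ is absolutely continuous, and $T_\t$ is invertible on $L^1$ if and only if it is invertible on $L^2$.

Let $\cW$ be the set of matrix functions
\[
\wh f(\la)=\int_0^\infty e^{2i\la t}f(t)\,dt,\qquad e^{-\b t}f(t)\in L^p(0,\infty)\ \text{ for some }\b .
\]
These functions, and $O$-estimates involving them, are considered in a half-plane $\operatorname{Im}\la>\text{const}$. The set $\cW$ is an algebra containing the rational functions that vanish at infinity. Its elements tend to zero as $\operatorname{Im}\la\to\infty$, and $I+\cW$ is a group (use the Neumann series with large $\b$). By the Paley--Wiener theorem, $\wh f=O(e^{2i\la\s})$ implies $f=0$ on $(0,\s)$.

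For $\t>0$ let $\cU_\t$ be the set of $j$-unitary entire functions $U$ of the form
\begin{equation}\label{defU}
e^{i\la\t}U(\la)=E_\t(\la)+\wh f(\la),\qquad E_\t=\diag(e^{2i\la\t}I,\,I),
\end{equation}
with $f\in L^p$ supported in $[0,\t]$. Clearly $\cU_{\t'}\,\cU_\t\subset\cU_{\t+\t'}$.

\begin{La}\label{lemU}
\textup{(a)} If $V\in L^p(\s,\t)$, then $M(\t,\s)\in\cU_{\t-\s}$.

\textup{(b)} Let $U$ be a product, in any order, of elements of $\cU_{\t_1},\dots,\cU_{\t_n}$ and of rational $j$-unitary functions equal to $I$ at infinity. If $U$ is entire, then $U\in\cU_{\t}$, where $\t=\t_1+\dots+\t_n$.
\end{La}
\bpr
(a) The $n$-th term of the iteration series for $e^{i\la(\t-\s)}M$ is the integral of $E_{\t-s_n}V(s_n)E_{s_n-s_{n-1}}\cdots V(s_1)E_{s_1-\s}$ over $\s<s_1<\dots<s_n<\t$. Each nonzero block of the integrand is a product of values of $a$ and $a^*$ and of one exponential $e^{2i\la t}$. Here $t\in[0,\t-\s]$ is an affine function of $s_1,\dots,s_n$ with $\partial t/\partial s_n=\pm1$. Take $t$ as a variable in place of $s_n$. The block becomes the transform of a function whose $L^p$ norm is at most $\|a\|_p\|a\|_1^{n-1}/(n-1)!$, and these bounds are summable.

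(b) Formula \eqref{defU} holds with $\wh f\in\cW$. The entries of $e^{i\la\t}U$ are sums of products of a proper rational function and the transform of a measure on $[0,\t]$. So $f$ is an exponential polynomial on $(\t,\infty)$. The transform of this part of $f$ is $e^{2i\la\t}$ times a rational function vanishing at infinity. Being entire, it is zero.
\epr

For $U\in\cU_\t$ and an $r\times r$ matrix $c$ put
\[
u=\begin{bmatrix}\theta_1&\theta_2\\ \om_1&\om_2\end{bmatrix}=U\begin{bmatrix}I&I\\-I&I\end{bmatrix},\qquad \psi(c)=\begin{bmatrix}c+I\\c-I\end{bmatrix},\qquad J=\begin{bmatrix}0&I\\I&0\end{bmatrix}.
\]
Then $u^\sharp ju=2J$ and $uJu^\sharp=2j$. The functions $e^{i\la\t}\om_2$, $-e^{i\la\t}\om_1$ and $e^{i\la\t}\theta_2^\sharp$ belong to $I+\cW$. Thus there is a function $k$ such that
\begin{equation}\label{defc}
c_U:=-\om_2^{-1}\om_1=I-2\int_0^\infty e^{2i\la t}k(t)^*\,dt .
\end{equation}
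We extend $k$ by $k(-t)=k(t)^*$, and call its restriction $k_U$ to $(-\t,\t)$ the \emph{kernel of} $U$. It belongs to $L^p$. From $\theta_2^\sharp(\theta_1+\theta_2c)-\om_2^\sharp(\om_1+\om_2c)=2I$ we obtain
\begin{equation}\label{weyl}
U\psi(c_U)=\begin{bmatrix}2(\theta_2^\sharp)^{-1}\\0\end{bmatrix}\in 2e^{i\la\t}\begin{bmatrix}I+\cW\\0\end{bmatrix}.
\end{equation}
Statement (c) below is a variant of the Gohberg--Heinig invertibility theorem \cite{GH}.

\begin{La}\label{lemker}
Let $U\in\cU_\t$.

\textup{(a)} If $c=I-2\wh g\in I+\cW$ and $U\psi(c)=O(e^{i\la(2\s-\t)})$, where $0<\s\le\t$, then $k_U=g^*$ on $(0,\s)$.

\textup{(b)} If $U_1\in\cU_{\t_1}$, then $k_{U_1U}=k_U$ on $(-\t,\t)$.

\textup{(c)} The operator $T_\t$ of $k_U$ is invertible, and $U$ is determined by $k_U$.

\textup{(d)} If $p=2$, then $k_U^*-f_{21}$ is continuous on $[0,\t]$, where $f_{21}$ is the lower left block of $f$ in \eqref{defU}.
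\end{La}
\bpr
The lower block of $U\psi(c)$ is $\om_2(c-c_U)$. In (a) this gives $c-c_U=O(e^{2i\la\s})$, as required. By \eqref{weyl}, $U_1U\psi(c_U)=O(e^{i\la(\t-\t_1)})$, so (b) follows from (a). Next, \eqref{defc} says that $\wh{k^*}=(I+\wh f_{21}+\wh f_{22})^{-1}\wh f_{21}$. This gives (d), because a convolution of two $L^2$ functions is continuous.

To prove (c), let $u_1,u_2$ be the block columns of $u$, and write $e^{i\la\t}u_l=\int e^{2i\la t}d\mu_l(t)$. The measures $\mu_l$ on $[0,\t]$ are absolutely continuous apart from fixed atoms at the endpoints. Let $\kappa_+$ and $\kappa_-$ be the restrictions of $\kappa(t)=k(-t)$ to $t>0$ and $t<0$. By \eqref{weyl},
\begin{equation}\label{conv1}
\mu_1+\mu_2-2\mu_2*\kappa_+=0\quad\text{on }(-\infty,\t).
\end{equation}
The second block column of $uJu^\sharp=2j$ gives $u_1-u_2c_U^\sharp=-2\left[\begin{smallmatrix}0\\I\end{smallmatrix}\right](\om_2^\sharp)^{-1}$. Since $e^{i\la\t}(\om_2^\sharp)^{-1}\in I+\cW^\sharp$, we have $\mu_1-\mu_2+2\mu_2*\kappa_-=0$ on $(0,\infty)$. Subtracting, we find that the density $m$ of $\mu_2$ satisfies
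\begin{equation}\label{conv2}
m(y)=\int_0^\t m(s)k(s-y)\,ds+\begin{bmatrix}k(\t-y)\\k(-y)\end{bmatrix},\qquad 0<y<\t .
\end{equation}
Let $T_\t g=0$. Multiply \eqref{conv2} by $g(y)$ and integrate. The result is $g(\t)=g(0)=0$, and then $T_\t g'=0$ by \eqref{Tprime}. So the finite dimensional space $\ker T_\t$ is invariant under differentiation, and all its elements vanish at $0$. Differentiation has no eigenvector in such a space, whence $\ker T_\t=\{0\}$. Now the adjoint of \eqref{conv2} prescribes $T_\t m^*$ in terms of $k_U$. Thus $k_U$ determines $\mu_2$, and by \eqref{conv1} also $\mu_1$.
\epr

From the positive theory we need only the case of a small kernel.

\begin{La}\label{lemsmall}
Let $k$ be a hermitian kernel which belongs to $\cX$ on $[0,L]$, with $\int_{-L}^L\|k\|<1/3$. Then its potential belongs to $\cX$ on $[0,L]$. For $0<\t\le L$ the kernel of $M(\t,0)$ is the restriction of $k$, and
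\begin{gather}
M(\t,0,\la)\begin{bmatrix}I\\I\end{bmatrix}=e^{-i\la\t}\begin{bmatrix}g(\t)\\g(0)\end{bmatrix},\qquad g=T_\t^{-1}(e^{2i\la\,\cdot}I),\label{small1}\\
\int_0^\t f(s)^*(T_\t^{-1}f)(s)\,ds=\int_0^\t(T_s^{-1}f)(s)^*(T_s^{-1}f)(s)\,ds\label{small2}
\end{gather}
for each continuous matrix function $f$.
\end{La}
\bpr
Let first $\cX=C$. The potential is continuous by \cite{AGKLS1}. Theorem 2.1 of \cite{AGKLS2} states that for $U=M(\t,0)$ and $l=1,2$,
\begin{align*}
e^{i\la\t}\theta_l&=\ell_l(\t)+\int_0^\t\g_\t(\t,s)\ell_l(s)\,ds,\\
e^{i\la\t}\om_l&=(-1)^lI+\int_0^\t\g_\t(0,s)\ell_l(s)\,ds,
\end{align*}
where $\ell_1(s)=e^{2i\la s}\big(I-2\int_0^se^{-2i\la t}k(t)\,dt\big)$ and $\ell_2(s)=e^{2i\la s}I$. For $l=2$ this is \eqref{small1}. Formula \eqref{small2} expresses the triangular factorization $T_\t=\G\G^*$, in which $(\G^{-1}f)(s)=(T_s^{-1}f)(s)$; see \cite[Section 2]{AGKLS2}. Put $c=I-2\int_0^\t e^{2i\la t}k(-t)\,dt$. Then
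\[
\ell_1(s)+\ell_2(s)c=2(T_\t\ell_2)(s)-2\int_\t^{\t+s}k(s-y)e^{2i\la y}dy,
\]
and $2\int_0^\t\g_\t(0,s)(T_\t\ell_2)(s)\,ds=I-c$. Hence, for $\operatorname{Im}\la\ge0$,
\begin{equation}\label{small3}
\|\om_1+\om_2c\|\le2\|k\|_1\|\g_\t(0,\cdot)\|_1\,|e^{i\la\t}| .
\end{equation}
So $c-c_U=O(e^{2i\la\t})$, that is, $k_U=k$.

Let $\cX=L^p$. The Neumann series gives $\|\g_\t(t,s)\|\le q(t-s)$, where $q\in L^1\cap L^p$ is the sum of the convolution powers of $\|k(\cdot)\|$. Thus \eqref{defa} converges for almost all $\t$, and $a\in L^p$. The same series shows that $k\mapsto a$ is continuous in the $L^1$ norm. Approximating $k$ in $L^1$ by continuous hermitian kernels, we can pass to the limit in \eqref{small1}--\eqref{small3}.
\epr

\section{Darboux transformations}\label{secdarb}

Let $V_0$ be a locally integrable potential on an interval, with transition matrix $M$. A \emph{triple} for $V_0$ consists of a constant $n\times n$ matrix $A$, a $2r\times n$ matrix function $\Phi$ and a hermitian $n\times n$ matrix function $S$ such that
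\begin{equation}\label{triple}
\Phi'=ij\Phi A+V_0\Phi,\qquad S'=\Phi^*\Phi,\qquad \Phi^*j\Phi=i(SA-A^*S).
\end{equation}
Given the first two relations, the third holds everywhere as soon as it holds at one point. If $M(x,x_0,\la)=\sum M_m(x)\la^m$, then
\begin{equation}\label{Phiser}
\Phi(x)=\sum_{m\ge0}M_m(x)\Phi(x_0)A^m .
\end{equation}
The triple is \emph{observable} if $\bigcap_{m\ge0}\ker\Phi(x)A^m=\{0\}$. By \eqref{Phiser} this does not depend on $x$. At the points where $S$ is invertible put
\begin{equation}\label{darb}
\begin{gathered}
\Om=\Phi S^{-1}\Phi^*,\qquad V=V_0+j\Om j-\Om,\\
w(x,\la)=I+i\Phi S^{-1}(\la-A^*)^{-1}\Phi^*j .
\end{gathered}
\end{equation}
The potential $V$ is the \emph{transform} of $V_0$. This is the transformation of \cite{S}. We include the proofs of the properties that we need.

\begin{La}\label{lemdarb}
\textup{(a)} $(A^*,\Phi S^{-1},-S^{-1})$ is a triple for $V$, which transforms $V$ into $V_0$.

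\textup{(b)} If $u$ solves \eqref{dirac} for $V_0$, then $wu$ solves \eqref{dirac} for $V$.

\textup{(c)} $V^2=V_0^2-(\Om+j\Om j)'$.

\textup{(d)} The function $w$ is $j$-unitary. If $S(x)$ and $S(y)$ are invertible, then $w(y)M(y,x)w(x)^{-1}$ is entire, whether or not $S$ is invertible between $x$ and $y$.
\end{La}
\bpr
Put $\wt\Phi=\Phi S^{-1}$. The third relation in \eqref{triple} gives $AS^{-1}=S^{-1}A^*-i\wt\Phi^*j\wt\Phi$. Hence
\[
\wt\Phi'=ij\Phi AS^{-1}+V_0\wt\Phi-\Om\wt\Phi=ij\wt\Phi A^*+V\wt\Phi ,
\]
and (a) follows. For $u$ as in (b), put $v=-i(\la-A^*)^{-1}\Phi^*ju$. Then
\begin{equation}\label{prim}
v'=\Phi^*u,\qquad wu=u-\wt\Phi v,\qquad A^*v=\la v+i\Phi^*ju .
\end{equation}
Differentiating the second identity and using the other two, we get (b). Further, $\Om'=i[j,\wt\Phi A^*\Phi^*]+V\Om+\Om V_0$. The off-diagonal part of $\Om$ is $(V_0-V)/2$, so the block diagonal part of this identity is (c).

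For (d) fix $x$, put $z=-i(\la-A)^{-1}S(x)^{-1}\Phi(x)^*j$, and let $u$ be the solution for $V_0$ with $u(x)=jw(x)^\sharp j=I+\Phi(x)z$. At the point $x$,
\[
\Phi^*ju=iS(\la-A)z+i(SA-A^*S)z=i(\la-A^*)Sz,
\]
so that $v(x)=S(x)z$. With $h=u-\Phi z$, formula \eqref{prim} yields
\[
w(y)u(y)=h(y)-\wt\Phi(y)\int_x^y\Phi^*h\,dt .
\]
For $y=x$ the right-hand side is $I$. So $w$ is $j$-unitary and $u(x)=w(x)^{-1}$. Finally, $h(x)=I$ and $h'=(i\la j+V_0)h+ij\Phi(\la-A)z$, where $(\la-A)z$ does not depend on $\la$. Thus $h$ is entire.
\epr

Below $n_+$ and $n_-$ denote the numbers of positive and of negative eigenvalues.

\begin{Pn}\label{prdress}
Let $k$ be a hermitian kernel of class $\cX$, and let $L<\eT$. On $[0,L]$ there are a potential $V_0\in\cX$ and an observable triple for $V_0$ such that
\begin{equation}\label{inertia}
\dim\ker T_\t=\dim\ker S(\t),\qquad n_-(T_\t)=n_+(S(\t))-n_+(S(0)),
\end{equation}
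$S(0)$ is invertible, and on the set of regular points the potential of $k$ is the transform of $V_0$. For regular $\t$ the function
\begin{equation}\label{Uk}
U_k(\t)=w(\t)M(\t,0)w(0)^{-1}
\end{equation}
belongs to $\cU_\t$, and its kernel is the restriction of $k$.
\end{Pn}
\bpr
We use \eqref{split}. Let $V_0$ be the potential of $k_0$, and put $A=\diag(\la_l)$, $\Sigma=\diag(\epsilon_l)$, $h=[h_1\ \cdots\ h_n]$. The initial values
\[
\Phi(0)=\frac1{\sqrt2}\begin{bmatrix}h\\h\end{bmatrix},\qquad S(0)=-\Sigma
\]
define an observable triple. Regard $e(t)=he^{2itA}$ as an operator from $\BC^n$ into $L^2_r(0,\t)$, and put $G_\t=(T^0_\t)^{-1}e$. Then $T_\t=T_\t^0-e\Sigma e^*$, and by \eqref{small1} the blocks of $\sqrt2\,\Phi(\t)e^{i\t A}$ are $G_\t(\t)$ and $G_\t(0)$. Hence
\[
(e^{-i\t A}Se^{i\t A})'=e^{-i\t A}\Phi^*(I+j)\Phi e^{i\t A}=G_\t(\t)^*G_\t(\t),
\]
and \eqref{small2} gives $\Sigma-e^*(T_\t^0)^{-1}e=-e^{-i\t A}S(\t)e^{i\t A}$. This matrix and $T_\t$ are the two Schur complements of
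$\left[\begin{smallmatrix}T^0_\t&e\\e^*&\Sigma\end{smallmatrix}\right]$. As $T_\t^0$ is strictly positive, \eqref{inertia} follows. For regular $\t$, the inversion formula for a perturbation of finite rank reads
\[
\g_\t(t,s)=\g^0_\t(t,s)-G_\t(t)e^{-i\t A}S(\t)^{-1}e^{i\t A}G_\t(s)^* .
\]
The last term is continuous in $t$ and $s$. So \eqref{defa} converges for almost all regular $\t$, and $a=a_0-2\Om_{12}$, in agreement with \eqref{darb}.

By Lemmas \ref{lemdarb}(d) and \ref{lemU}, $U_k(\t)\in\cU_\t$. Put $c_0=c_{M(\t,0)}$. A direct computation gives $w(0)\psi(c_0)=\psi(c)$, where
\[
c=c_0-ih\Sigma(\la-A)^{-1}h^*=c_0-2\int_0^\infty e^{2i\la t}\sum_l\epsilon_le^{-2i\la_lt}h_lh_l^*\,dt .
\]
Then $U_k(\t)\psi(c)=O(e^{i\la\t})$ by \eqref{weyl}. Lemmas \ref{lemker}(a) and \ref{lemsmall} show that the kernel of $U_k(\t)$ is $k$.
\epr

By Lemma~\ref{lemker}(c), $U_k(\t)$ depends neither on $L$ nor on the splitting. On the set of regular points it solves \eqref{dirac} with the potential of $k$.

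\section{The poles of the potential}\label{secdir}

Throughout this section and the next one the point under consideration is moved to $x=0$. In terms of $V$, a quantized pole is a representation
\begin{equation}\label{poleV}
V(x)=H(x)/x+W(x),\qquad W\in\cX,
\end{equation}
where $H(x)$ is hermitian, anticommutes with $j$, and has the integer eigenvalues $\pm d_1,\dots,\pm d_r$. We call $H=H(0)$ the residue of $V$. It is determined by the values of $V$ on either side of $0$. For $\cX=C$, condition \eqref{condC} says that $(HW+WH)/x$, or equivalently $V^2-H^2/x^2$, is improperly integrable on both sides of $0$.

A subspace of $\BC^{2r}$ is \emph{neutral} if $\xi^*j\eta=0$ for all its vectors $\xi,\eta$. A \emph{flag} $F$ is a sequence $F_0\supset F_1\supset\cdots$ of neutral subspaces, not necessarily distinct, which is eventually zero. It has an orthonormal \emph{adapted basis} $\xi_1,\dots,\xi_q$: there are integers $d_1\ge\dots\ge d_q\ge1$ such that $F_m$ is spanned by the $\xi_i$ with $d_i>m$. The $2q$ vectors $\xi_i$, $j\xi_i$ are orthonormal. Put
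\begin{equation}\label{HF}
H(F)=\sum_{i=1}^q(-1)^{d_i}d_i\,(\xi_i\xi_i^*-j\xi_i\xi_i^*j).
\end{equation}
This matrix depends only on $F$. It is hermitian, anticommutes with $j$, and its nonzero eigenvalues are $\pm d_i$. It also determines $F$, since $F_m$ is the sum of its eigenspaces for the eigenvalues $(-1)^dd$ with $d>m$.

\begin{Pn}\label{prpole}
Let $V_0\in\cX$ near $0$, and let $(A,\Phi,S)$ be an observable triple for $V_0$ with $N=\ker S(0)\ne\{0\}$. Put
\[
N_m=\{y\in N:\ \Phi(0)A^ly=0\ \text{ for }0\le l<m\},\qquad F_m=\Phi(0)A^mN_m .
\]
Then $F$ is a flag with $\sum d_i=\dim N$. For small $x\ne0$ the matrix $S(x)$ is invertible and $\Om(x)=O(1/x)$. The transform $V$ has a quantized pole of class $\cX$ at $0$, with residue $H(F)$.
\end{Pn}
\bpr
The argument has three parts. The first introduces a scaling, and the other two treat the classes $L^p$ and $C$.

\Part1 The third relation in \eqref{triple} shows that $F_0$ is neutral, and that $Ay\in N$ whenever $y\in N_1$. Hence $AN_{m+1}\subset N_m$ and $F_{m+1}\subset F_m$. By observability $N_m=\{0\}$ for large $m$. The map $\Phi(0)A^m$ induces an isomorphism of $N_m/N_{m+1}$ onto $F_m$. So $N$ has a basis $y_{im}$, $0\le m<d_i$, with
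\[
y_{im}\in N_m,\qquad \Phi(0)A^my_{im}=\xi_i .
\]
Replacing the triple by $(B^{-1}AB,\Phi B,B^*SB)$, with $B$ constant and invertible, does not change $\Om$. We may therefore assume that the $y_{im}$ are the first coordinate vectors. Then $S(0)=\diag(0,S_1)$ with $S_1$ invertible.

Let $\Delta(x)$ be the diagonal matrix with the entry $x^m$ at the place $(i,m)$ and with $1$ at the remaining places. For $x\ne0$ put
\[
\Phi_x(t)=\Phi(tx)\Delta(x)^{-1}\quad(0\le t\le1),\qquad \G_x=\int_0^1\Phi_x(t)^*\Phi_x(t)\,dt .
\]
Then $S(x)=x\Delta(x)\big(x^{-1}S(0)+\G_x\big)\Delta(x)$. Where $S(x)$ is invertible, this gives
\begin{equation}\label{scaled}
x\,\Om(x)=\Phi_x(1)\big(x^{-1}S(0)+\G_x\big)^{-1}\Phi_x(1)^* .
\end{equation}
We use \eqref{Phiser} with $x_0=0$, and write $g=M_0$, so that $g'=V_0g$. The coefficients satisfy
\begin{equation}\label{recur}
x^{-m}M_m(tx)=\int_0^tg(tx)g(sx)^{-1}\,ij\;x^{1-m}M_{m-1}(sx)\,ds .
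\end{equation}
In particular $\|M_m(x)\|\le K^{m+1}|x|^m/m!$ with a constant $K$, and the column $(i,m)$ of $\Phi_x(t)$ is $x^{-m}M_m(tx)\xi_i+O(x)$. Put
\[
\rho(x,t)=|x|\int_t^1\|V_0(sx)\|\,ds,\qquad \rho(x)=\int_0^1\rho(x,t)\,dt .
\]
For $s\le t\le1$ we have $g(tx)g(sx)^{-1}=I+O(\rho(x,s))$. Induction in \eqref{recur} now shows that
\begin{equation}\label{column}
\Phi_x(t)y_{im}=\frac{(itj)^m}{m!}\,g(x)\xi_i+O\big(\rho(x,t)+\rho(x)+|x|\big).
\end{equation}
Thus $\Phi_x$ converges uniformly to a limit $\Phi_0$ as $x\to0$, and the upper left block of the limit $\G_0$ of $\G_x$ is positive definite. The expression
\begin{equation}\label{analytic}
\big(x^{-1}S(0)+\G\big)^{-1}=\begin{bmatrix}\G_{11}&\G_{12}\\x\G_{21}&S_1+x\G_{22}\end{bmatrix}^{-1}\begin{bmatrix}I&0\\0&xI\end{bmatrix}
\end{equation}
is analytic in $(x,\G)$ near $(0,\G_0)$, and equals $\diag(\G_{11}^{-1},0)+O(x)$. So $S(x)$ is invertible for small $x\ne0$, and $x\Om(x)$ is bounded.

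\Part2 Let $\Phi_x^\circ(t)$ be the matrix whose columns are the main terms in \eqref{column}. Since $\rho(x,1)=0$, formulas \eqref{scaled}, \eqref{column} and \eqref{analytic} give
\[
x\,\Om(x)=\Phi^\circ_x(1)\Big(\int_0^1\Phi_x^{\circ*}\Phi^\circ_x\,dt\Big)^{-1}\Phi^\circ_x(1)^*+O(\rho(x)+|x|).
\]
The first term on the right equals $\sum\varphi(1)\varphi(1)^*$, where $\varphi$ runs over any orthonormal basis of the span of the columns of $\Phi^\circ_x$ in $L^2_{2r}(0,1)$. The matrix $g(x)$ is $j$-unitary, so $g(x)F$ is a flag. The Gram--Schmidt process, applied to $g(x)\xi_1,\dots,g(x)\xi_q$, yields an adapted basis $\xi_i(x)$ of this flag, absolutely continuous in $x$ with derivative in $L^p$. If $P_m$ is the Legendre polynomial, the functions
\[
\sqrt{2m+1}\,P_m(t)\,j^m\xi_i(x),\qquad 0\le m<d_i,
\]
form a basis of the required kind. Indeed, they lie in the span because $P_m$ has the parity of $m$. Legendre polynomials of equal parity are orthogonal on $(0,1)$, and for different parities the orthogonality comes from neutrality. As $P_m(1)=1$, we obtain
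\[
x\,\Om(x)=\sum_i\sum_{m<d_i}(2m+1)\,j^m\xi_i(x)\xi_i(x)^*j^m+O(\rho(x)+|x|).
\]
Now $\sum_{m<d}(-1)^m(2m+1)=(-1)^{d-1}d$. Therefore
\[
V(x)=\frac{H(g(x)F)}x+V_0(x)+O\Big(1+\frac{\rho(x)}{|x|}\Big).
\]
Here $\rho(x)/|x|=\int_0^1s\|V_0(sx)\|\,ds$. By Minkowski's inequality the $L^p$ norm of this function is at most $\|V_0\|_p\int_0^1s^{1-1/p}ds$. This proves the proposition for $\cX=L^p$, including $p=1$.

\Part3 Let $V_0$ be continuous. Then $g(tx)=I+txV_0(0)+o(x)$. By \eqref{recur} and \eqref{Phiser}, $\Phi_x(t)$ is differentiable in $x$ at $x=0$, uniformly in $t$. By \eqref{scaled} and \eqref{analytic}, so is $x\Om(x)$. Hence $\Om=\Om_0/x+\Om_1$, with $\Om_0$ constant and $\Om_1$ continuous, and $V-H(F)/x$ is continuous. Lemma~\ref{lemdarb}(c) shows that $V^2-(\Om_0+j\Om_0j)/x^2$ is improperly integrable on both sides of $0$. Since $x^2V^2\to H(F)^2$, the constant $\Om_0+j\Om_0j$ must be $H(F)^2$.
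\epr

\noindent\textbf{Proof of the direct part of Theorem \ref{main1}.}
Let $k$ be of class $\cX$, and apply Proposition~\ref{prdress} with an arbitrary $L<\eT$. The singular points in $(0,L)$ are the zeros of $\det S$, and $\det S(0)\ne0$. By Proposition~\ref{prpole} each zero $\s$ is isolated and is a quantized pole of class $\cX$, with $n_\s=\dim\ker S(\s)=\dim\ker T_\s$. Elsewhere $V-V_0$ is continuous. So $a\in\cP(\cX)$.

The function $S$ is continuous and nondecreasing. Hence $n_+(S(\t))$ is constant between the poles, equals $n_+(S(\s))$ just to the left of a pole $\s$, and equals $n_+(S(\s))+n_\s$ just to the right of it. Now \eqref{inertia} gives the number of negative eigenvalues of $T_\t$.
\epr

\section{Removal of a quantized pole}\label{secrem}

We first single out the simplest triples that create a pole. Let $V_0\in\cX$ near $0$, write $M(x,0,\la)=\sum M_m(x)\la^m$, and let $F$ be a flag with adapted basis $\xi_i$. Denote the coordinate vectors of $\BC^n$, $n=\sum d_i$, by $e_{im}$, $0\le m<d_i$. With $e_{i,-1}=0$, the \emph{model triple} is given by
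\[
Ae_{im}=e_{i,m-1},\qquad \Phi(x)e_{im}=M_m(x)\xi_i,\qquad S(x)=\int_0^x\Phi^*\Phi\,dt .
\]
Since $\Phi(0)A^le_{im}=\delta_{lm}\xi_i$, it is observable, and the flag attached to it in Proposition~\ref{prpole} is $F$. We denote the transform by $\cD_FV_0$. It has a quantized pole with residue $H(F)$. For the zero flag we put $\cD_FV_0=V_0$ and $w=I$. The aim of this section is the following converse.

\begin{Pn}\label{prnormal}
If $V$ has a quantized pole of class $\cX$ at $0$, then in a two-sided neighbourhood of $0$ one has $V=\cD_FV_0$ with a potential $V_0\in\cX$ and a flag $F$.
\end{Pn}

Two lemmas are needed. For a model triple put
\begin{equation}\label{defLm}
\Lm=\sum_id_i(\xi_i\xi_i^*-j\xi_i\xi_i^*j),\qquad \Pi f=f-\Phi S^{-1}\int_0^x\Phi^*f\,dt .
\end{equation}
The matrix $\Lm$ has the same eigenvalues as $H(F)$, and $\BC^{2r}$ is the orthogonal sum of $F_0$, $\ker\Lm$ and $jF_0$.

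\begin{La}\label{lemY}
For $x\ne0$ the function $Y(x,\la)=w(x,\la)M(x,0,\la)\la^{-\Lm}$ is entire and $j$-unitary, and it solves \eqref{dirac} for $\cD_FV_0$. Moreover,
\begin{equation}\label{Yzero}
Y(\cdot,0)\xi_i=\Pi(M_{d_i}\xi_i),\qquad Y(\cdot,0)\eta=\Pi(M_0\eta)\quad(\eta\in\ker\Lm).
\end{equation}
As $x\to0$ from one side, $Y(x,0)\eta$ is bounded if and only if $\eta\in F_0\oplus\ker\Lm$, and tends to zero if and only if $\eta\in F_0$.
\end{La}
\bpr
Since $\Lm$ anticommutes with $j$, the factor $\la^{-\Lm}$ is $j$-unitary. By Lemma~\ref{lemdarb}, $Y$ is a $j$-unitary solution for $\la\ne0$. By \eqref{prim},
\[
wM=\Pi M+i\Phi S^{-1}(\la-A^*)^{-1}\Phi(0)^*j .
\]
The last term vanishes on $F_0\oplus\ker\Lm$, and on $j\xi_i$ it has a pole of order at most $d_i$ at $\la=0$. Also $\Pi$ annihilates the columns of $\Phi$, so that $\Pi M\xi_i=\sum_{m\ge d_i}\la^m\Pi(M_m\xi_i)$. Hence $Y$ is entire and \eqref{Yzero} holds.

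The matrix $S(x)$ is definite and $\Om=O(1/x)$. By the Cauchy--Schwarz inequality, $\|(\Pi f)(x)\|$ is at most a constant times the maximum of $\|f\|$ between $0$ and $x$. This gives the two ``if'' statements. By $j$-unitarity, if $Y(x,0)\eta$ is bounded and $Y(x,0)\eta_1\to0$, then $\eta^*j\eta_1=0$. This gives the converse statements.
\epr

The next lemma lowers all the integers of a pole at once. Let $V$ be as in \eqref{poleV}. Denote by $\cH_-$ and $\cH_+$ the negative and positive spectral subspaces of $H=H(0)$, and let $D$ be the restriction of $-H$ to $\cH_-$.

\begin{La}\label{lemlower}
On each side of $0$ there is a triple $(0,\Theta,S)$ for $V$, with $\Theta(x)$ and $S(x)$ defined on $\cH_-$, which has the following properties near $0$.
\begin{itemize}
\item[\textup{(a)}] $S(x)^{-1}\to0$ and $\Theta S^{-1}=G(x)x^{D-I}$, where $G(x)$ has an injective limit at $0$.
\item[\textup{(b)}] The transform $\wt V$ has a quantized pole of class $\cX$ at $0$, with the integers $\max(d_i-1,0)$. If $d_1=1$, this means that $\wt V\in\cX$.
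\end{itemize}
\end{La}
\bpr
We work on a small interval $[-\delta,\delta]$. Let $\cX^1$ be the set of primitives of functions in $\cX$. Let $\cE$ be the set of continuous $\ve$ with $\ve(0)=0$ and $\ve(x)/x\in\cX$. It is an ideal in the algebra of continuous functions.

\Part1 For an integer $n$ put
\[
(\cK_nf)(x)=x^n\int_{x_n}^xy^{-n}f(y)\,dy,
\]
where $x_n=0$ for $n\le0$ and $x_n=\delta\operatorname{sgn}x$ for $n\ge1$. There is one exception: if $\cX=C$, we take $x_1=0$, and apply $\cK_1$ only to those $f$ for which $f(y)/y$ is improperly integrable on both sides of $0$. In all cases
\begin{equation}\label{Kn}
\cK_nf\in\cE\qquad(f\in\cX,\ n\ne0).
\end{equation}
Indeed, apart from the exceptional case, which is obvious, $x^{-1}\cK_nf$ equals $\int_0^1t^{-n}f(tx)\,dt$ for $n\le0$ and $-\int_1^{\delta/|x|}t^{-n}f(tx)\,dt$ for $n\ge1$. For $\cX=C$ these integrals tend to $f(0)/(1-n)$ from both sides, so that \eqref{Kn} holds even for $n=0$. For $\cX=L^p$ they belong to $L^p$ by Minkowski's inequality, since $t^{-n-1/p}$ is integrable over $(0,1)$ for $n\le-1$ and over $(1,\infty)$ for $n\ge1$. Moreover, $\cK_nf\to0$ at $0$ by dominated convergence.

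We also note two bounds, valid for all $n$. If $\cX=L^p$, then $\|\cK_nf\|_\infty\le\|f\|_1$. If $\cX=C$ and $\|f(y)\|\le|y|$, then $\|(\cK_nf)(x)\|\le\delta|x|$.

\Part2 We solve \eqref{dirac} at $\la=0$, as in Levinson's theorem. The spectral projections $P_\a(x)$ of $H(x)$ belong to $\cX^1$. The solution of $Q'=\sum_\a P_\a'P_\a Q$, $Q(0)=I$, is unitary, belongs to $\cX^1$, and satisfies $Q^*H(x)Q=H$. Put $W_1=Q^*WQ-Q^*Q'\in\cX$. If $\cX=C$, then $Q=I$ and $W_1=W$. Subscripts $\a,\b$ will refer to blocks with respect to the eigenspaces of $H$. Consider the equations
\begin{equation}\label{lev}
(Z-I)_{\a\b}=\cK_{\a-\b}(W_1Z)_{\a\b}.
\end{equation}
For $\cX=L^p$ and small $\delta$ they have a continuous solution, by contraction in the uniform norm. For $\cX=C$, condition \eqref{condC} means that
\begin{equation}\label{res}
W_{\a\b}(x)/x\ \text{ is improperly integrable whenever }\a+\b\ne0 .
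\end{equation}
This applies if $\a-\b=1$. So $\cK_{\a-\b}W_{\a\b}\in\cE$ for all $\a,\b$, and \eqref{lev} has a solution in $I+\cE$, by contraction in the norm $\sup\|\ve(x)/x\|$.

In both cases $Z'=[H,Z]/x+W_1Z$, so that $\Psi=QZx^H$ satisfies $\Psi'=V\Psi$. Split $Z$ into its block diagonal and off-diagonal parts, $Z=Z_{\rm d}+Z_{\rm o}$. Then
\begin{equation}\label{Zprop}
Z_{\rm d}\in\cX^1,\qquad Z_{\rm d}(0)=I,\qquad Z_{\rm d}'=(W_1Z)_{\rm d},\qquad Z_{\rm o}\in\cE .
\end{equation}

The matrix $\G=\Psi^*j\Psi$ is constant on each side of $0$, and $\G_{\a\b}=x^{\a+\b}(j+o(1))_{\a\b}$. Thus $\G_{\a\b}=0$ for $\a+\b>0$, and $\G_{\a\b}$ is invertible for $\a+\b=0$. In terms of $\cH_\pm$, this shows that $\G_{++}=0$ and that $\G_{-+}$ is block triangular and invertible. Let $N=-\frac12\G_{-+}^{-1}\G_{--}:\cH_-\to\cH_+$, extended by zero, and on each side replace $\Psi$ by $\Psi(I+N)$. This multiplies $Z$ by $I+x^HNx^{-H}$, where the second term is on each side a polynomial divisible by $x^2$. So \eqref{Zprop} is preserved, and now $\Theta=\Psi|_{\cH_-}$ satisfies $\Theta^*j\Theta=0$.

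\Part3 We have $\Theta^*\Theta=x^{-D}(B+\ve_1)x^{-D}$, where $B\in\cX^1$ is the restriction of $Z_{\rm d}^*Z_{\rm d}$ to $\cH_-$ and $\ve_1\in\cE$. Using blocks with respect to the eigenspaces of $D$, define
\begin{gather*}
S=x\cdot x^{-D}\big(B(I-2D)^{-1}+\ve_2\big)x^{-D},\\
(\ve_2)_{de}=\cK_n\Big(\frac{\ve_1}x+\frac{B'}n\Big)_{de},\qquad n=d+e-1\ge1 .
\end{gather*}
If $\cX=C$ and $d=e=1$, we must check that $\cK_1$ can be applied. In this block $\ve_1$ is a block of $Z_{\rm o}^*Z_{\rm o}=O(x^2)$, while $B'=2W_{-1,-1}+O(x)$ by \eqref{Zprop}. So \eqref{res} gives what is needed. Thus $\ve_2\in\cE$ in all cases. The function $S$ is hermitian, and differentiation block by block gives $S'=\Theta^*\Theta$. Hence $(0,\Theta,S)$ is a triple. Property (a) is read off from the formulas for $\Theta$ and $S$, with $G(0)=I-2D$.

Since $B=Z_{\rm d}^*Z_{\rm d}$ on $\cH_-$, the function $\Om=\Theta S^{-1}\Theta^*$ satisfies
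\[
x\,\Om(x)-\sum_{d\ge1}(1-2d)P_{-d}(x)\in\cE .
\]
Now $jP_{-d}j=P_d$ and $H(x)=\sum_{d\ge1}d\,(P_d(x)-P_{-d}(x))$. Therefore
\[
\wt V(x)-\frac{\wt H(x)}x\in\cX,\qquad \wt H(x)=\sum_{d\ge1}(1-d)\big(P_d(x)-P_{-d}(x)\big).
\]
This proves (b) for $\cX=L^p$. If $\cX=C$, then $\Om$ is the sum of a constant matrix divided by $x$ and a continuous function. By Lemma~\ref{lemdarb}(c) and the assumption on $V$, the difference $\wt V^2-K/x^2$ is improperly integrable for some constant matrix $K$. Since $x^2\wt V^2\to\wt H^2$, we have $K=\wt H^2$.
\epr

\noindent\textbf{Proof of Proposition \ref{prnormal}.}
We use induction on $d_1$, starting from the trivial case $d_1=0$, in which $V\in\cX$. Take $\wt V$ from Lemma~\ref{lemlower}. By the induction hypothesis $\wt V=\cD_{\wt F}V_0$ with $V_0\in\cX$. The objects attached to this model triple will carry a tilde.

Fix one side of $0$, and put $\Xi=\Theta S^{-1}$. By Lemmas \ref{lemdarb}(a) and \ref{lemlower}(a), $V$ is the transform of $\wt V$ by the triple $(0,\Xi,\int_0^x\Xi^*\Xi\,dt)$. We have $\Xi=\wt Y(x,0)K$ with a constant injective matrix $K$. The range $F_0$ of $K$ is neutral, because $\Xi^*j\Xi=0$. As $\Xi$ is bounded, Lemma~\ref{lemY} gives $F_0\subset\wt F_0\oplus\ker\wt\Lm$. On the eigenspaces of $D$ with eigenvalues $d\ge2$, whose total dimension is $\dim\wt F_0$, the function $\Xi$ tends to zero. By the same lemma $\wt F_0\subset F_0$. Hence
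\[
F_0=\wt F_0\oplus(F_0\cap\ker\wt\Lm).
\]
Together with $F_m=\wt F_{m-1}$, $m\ge1$, this space forms a flag $F$.

The columns of the model triple for $V_0$ and $F$ are those of $[\wt\Phi\ \ \varphi]$, where $\varphi$ consists of the columns $M_{\wt d_i}\wt\xi_i$ and $M_0\eta_l$, and the $\eta_l$ form an orthonormal basis of $F_0\cap\ker\wt\Lm$. By \eqref{Yzero}, after a constant change of basis, $\Xi=\wt\Pi\varphi$. The Schur complement of $\wt S$ in the matrix $\int_0^x[\wt\Phi\ \ \varphi]^*[\wt\Phi\ \ \varphi]\,dt$ is
\[
\Sigma=\int_0^x\varphi^*\varphi\,dt-\Big(\int_0^x\varphi^*\wt\Phi\,dt\Big)\wt S^{-1}\int_0^x\wt\Phi^*\varphi\,dt .
\]
It lies between $0$ and $\int_0^x\varphi^*\varphi\,dt$, and its derivative is $\Xi^*\Xi$. So $\Sigma=\int_0^x\Xi^*\Xi\,dt$. By block inversion, the function $\Om$ of the model triple for $F$ equals $\wt\Om+\Xi\Sigma^{-1}\Xi^*$. This means that $V=\cD_FV_0$ on the chosen side.

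Comparing residues, we get $H(F)=H$. Since $H(F)$ determines $F$, the flag is the same for both sides.
\epr

\section{Construction of all accelerants}\label{secacc}

Throughout this section $a\in\cP(\cX)$. At each pole $\s$ we fix a representation $V=\cD_FV_0$ as in Proposition~\ref{prnormal}, and return to the variable $\t=\s+x$. Near $\s$ we then have the solution
\[
\Psi_\s(\t,\la)=w(\t,\la)M(\t,\s,\la)=Y(\t,\la)\la^{\Lm}
\]
of \eqref{dirac}, where $M$ is the transition matrix of $V_0$.

Define $\cN_\s$ to be the group of rational $j$-unitary functions $C(\la)$ such that $C(\infty)=I$ and $\la^\Lm C(\la)\la^{-\Lm}$ is entire. In blocks with respect to the eigenspaces of $\Lm$, the last two conditions say that
\begin{equation}\label{Cform}
C(\la)=I+\sum_{m\ge1}C_m\la^{-m},\qquad (C_m)_{\a\b}=0\ \text{ for }\ \a-\b<m .
\end{equation}
Let $\cN^0_\s$ be the subgroup given by $C_1=0$. Groups of this type parametrize the Bruhat cells of loop groups \cite{PS}, but we need only the following facts.

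\begin{La}\label{lemgroup}
The groups $\cN_\s$ and $\cN^0_\s$ are nilpotent, and diffeomorphic to Euclidean spaces of the dimensions \eqref{dims}. If $C\in\cN_\s$ and $C_m$ is the first nonzero coefficient in \eqref{Cform}, then $m\le2d_1$, and the lower left $r\times r$ block $(C_m)_{21}$ is not zero.
\end{La}
\bpr
The matrices \eqref{Cform} are block triangular and unipotent. So the logarithm is a diffeomorphism of $\cN_\s$ onto the space of sums $\sum_{m\ge1}B_m\la^{-m}$, in which $jB_m$ is skew-hermitian and $(B_m)_{\a\b}=0$ for $\a-\b<m$. The subgroup $\cN_\s^0$ corresponds to $B_1=0$. The matrices $B$ with skew-hermitian $jB$ make up a real form of the full matrix Lie algebra, and this real form contains $\Lm$. Hence its subspace $[\Lm,B]=nB$ has real dimension equal to the number of pairs $(i,l)$ with $\a_i-\a_l=n$. This subspace contributes to $B_1,\dots,B_n$, which gives \eqref{dims}.

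The bound $m\le2d_1$ is clear from \eqref{Cform}. The matrix $jC_m$ is skew-hermitian. If $(C_m)_{21}=0$, it follows that $C_m=jC_mj$. But $C_m$ strictly raises the eigenvalues of $\Lm$, while $jC_mj$ strictly lowers them. So $C_m=0$.
\epr

\noindent\textbf{Completion of the proofs of Theorems \ref{main1} and \ref{main2}.}
In Part 1 we construct accelerants of class $L^p$, and in Part 2 we show that there are no others. Part 3 selects the continuous ones, and Part 4 proves Theorem~\ref{main2}(iii).

\Part1 Choose $C_\s\in\cN_\s$ for each pole. Outside the poles let $U(\t,\la)$ be the solution of \eqref{dirac} with $U(0,\la)=I$ which is continued across each pole by the rule
\begin{equation}\label{glue}
U(\t_+)=\Psi_\s(\t_+)\,C_\s\,\Psi_\s(\t_-)^{-1}U(\t_-).
\end{equation}
Here $\t_-<\s<\t_+$ are close to $\s$; their choice does not matter. The factor in front of $U(\t_-)$ equals
\begin{equation}\label{cross}
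w(\t_+)M(\t_+,\s)\,C_\s\,M(\s,\t_-)w(\t_-)^{-1}.
\end{equation}
It also equals $Y(\t_+)\la^\Lm C_\s\la^{-\Lm}Y(\t_-)^{-1}$, which is entire. By Lemma~\ref{lemU}, $U(\t)\in\cU_\t$ for every $\t>0$ which is not a pole.

By Lemma~\ref{lemker}(b) the kernels of the functions $U(\t)$, given by \eqref{defc}, are restrictions of a single hermitian kernel $k$ of class $L^p$. By Lemma~\ref{lemker}(c) and Proposition~\ref{prdress}, all these points $\t$ are regular for $k$, and $U_k(\t)=U(\t)$. Since $U_k$ solves \eqref{dirac} with the potential of $k$, this potential is $a$. Moreover, $k$ determines $U$, and hence the family $(C_\s)$.

\Part2 Let $k$ be any accelerant of $a$ of class $L^p$. By the direct part of Theorem~\ref{main1}, its singular points are the poles of $a$. Fix a pole $\s$, and let $w_k$, $M_k$ be the functions which appear in \eqref{Uk} for some $L>\s$. The function
\[
\Psi_\s(\t,\la)^{-1}w_k(\t,\la)M_k(\t,\s,\la)
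\]
is independent of $\t$ on each side of $\s$. Denote its values on the right and on the left by $C_+(\la)$ and $C_-(\la)$. They are $j$-unitary and meromorphic, with finitely many poles. By Lemma~\ref{lemU}(a) and the Riemann--Lebesgue lemma, they tend to $I$ along the real axis. For large $|\la|$ they are $O(e^{2|\t-\s||\la|})$, where $|\t-\s|$ is as small as we please. After subtraction of the principal parts we are left with entire functions of zero exponential type which are bounded on the real axis, that is, with constants. So $C_\pm$ are rational and $C_\pm(\infty)=I$.

By \eqref{Uk}, the function $U_k$ satisfies \eqref{glue} with $C_\s=C_+C_-^{-1}$. Furthermore,
\[
\la^\Lm C_\s\la^{-\Lm}=Y(\t_+)^{-1}U_k(\t_+)U_k(\t_-)^{-1}Y(\t_-)
\]
is entire. Thus $C_\s\in\cN_\s$, and $k$ is one of the kernels of Part 1. This proves Theorem~\ref{main1} for $\cX=L^p$, and Theorem~\ref{main2}(i).

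\Part3 Let $\cX=C$, so that $p=2$ and the potentials $V_0$ are continuous. Let $k$ be the kernel belonging to a family $(C_\s)$. We claim that $k$ is of class $C$ if and only if $C_\s\in\cN^0_\s$ for all $\s$.

Extended by zero, the compact operator $I-T_\t$ depends continuously on $\t$ in norm. So $\g_\t(\cdot,0)$ depends continuously in $L^2$ on the regular point $\t$, and tends to zero as $\t\to0$. By \eqref{defa}, the difference $k-a$ is continuous on $[0,\eT)$ outside the poles. Hence so is $k$.

It remains to look at a pole. If $e^{i\la\t}U=E_\t+\wh f$ with $\t\ge0$ and $\wh f\in\cW$, write $[U]=f_{21}$, extended by zero to $t<0$. Convolutions of $L^2$ functions are continuous. Therefore, for a product of two such functions,
\begin{equation}\label{add}
[U_1U](t)-[U](t)-[U_1](t-\t)\quad\text{is continuous.}
\end{equation}
For a rational function $I+B\la^{-1}+\cdots$ we take $\t=0$; its bracket is continuous except for the jump $-2iB_{21}$ at $t=0$. Apply \eqref{add} to \eqref{glue}, \eqref{cross} and to $M(\t_+,\t_-)=M(\t_+,\s)M(\s,\t_-)$, and use Lemma~\ref{lemker}(d). We find that
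\[
k(t)^*-[M(\t_+,\t_-)](t-\t_-)-[C_\s](t-\s)
\]
is continuous on $(\t_-,\t_+)$. The middle term is continuous there too, by Lemma~\ref{lemker}(d) and the preceding paragraph applied to the continuous potential $V_0$. So $k$ is continuous at $\s$ if and only if the coefficient of $\la^{-1}$ in $C_\s$ has zero lower left block. By Lemma~\ref{lemgroup} this means that $C_\s\in\cN^0_\s$.

This proves Theorem~\ref{main2}(ii). The choice $C_\s=I$ gives Theorem~\ref{main1} for $\cX=C$.

\Part4 Let $k\ne\wt k$ belong to the families $(C_\s)$ and $(\wt C_\s)$, and let $\s$ be the first pole at which these differ. Then $k=\wt k$ on $(0,\s)$. Write $\wt C_\s C_\s^{-1}=I+B\la^{-m}+\cdots$ with $B\ne0$. Fix $\t=\s+x$ with a small $x>0$, and put $U=U_k(\t)$, $\wt U=U_{\wt k}(\t)$, $\Psi=\Psi_\s(\t)$. Then
\[
\wt U-U=\Psi\,(\wt C_\s C_\s^{-1}-I)\,\Psi^{-1}U .
\]
Let $\la\to\infty$ along the positive imaginary axis. By Lemma~\ref{lemU}(a) and $\Psi^{-1}=j\Psi^\sharp j$, we have $e^{i\la x}\Psi\to\diag(0,I)$ and $e^{i\la x}\Psi^{-1}\to\diag(I,0)$. Apply the last displayed identity to $\psi(c_U)$, use \eqref{weyl}, and take the lower block. On the left we get $\wt\om_2(c_U-c_{\wt U})$, where $e^{i\la\t}\wt\om_2\to I$. Hence
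\[
c_U-c_{\wt U}=2e^{2i\la\s}\la^{-m}\big(B_{21}+o(1)\big).
\]
By Lemma~\ref{lemgroup}, $B_{21}\ne0$ and $m\le2d_1$. If $k(t)-\wt k(t)=o((t-\s)^{2d_1-1})$, then \eqref{defc} would give $c_U-c_{\wt U}=o(e^{2i\la\s}\la^{-2d_1})$. This contradiction proves (iii).

The final statement of Theorem~\ref{main2} follows. Indeed, $\nu_\s\ge\nu^0_\s\ge2d_1-1>0$ at every pole, and a smooth function which is zero on $(0,\s)$ vanishes at $\s$ to infinite order.
\epr

\noindent\textbf{Proof of Corollary \ref{cor}.}
Given $k$, extend it by zero and apply Theorem~\ref{main1}. The point $\s$ is a pole, and there are no poles before it because $n_-(T_\s)=0$. Given $a$, extend it to the right by $R(\s)/(\t-\s)$. Theorem~\ref{main1} then supplies an accelerant for which $T_\s$ is nonnegative and not invertible. Injectivity is Theorem~\ref{main2} with $\eT=\s$.
\epr

\section{The accelerants of $1/(1-\t)$}\label{secex}

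Let $r=1$, $\eT=2$ and $a(\t)=1/(1-\t)$. At $\s=1$ we can take $V_0=0$, $d_1=1$ and $\xi=\frac1{\sqrt2}\left[\begin{smallmatrix}1\\1\end{smallmatrix}\right]$. With $z=-2i\la$,
\[
w(\t,\la)=I+\frac{i\,\xi\xi^*j}{\la(\t-1)},\qquad C(\la)=I+2\zeta\,\xi\xi^*j,\qquad \zeta=\frac bz+\frac{i\b}{z^2},
\]
where the real numbers $b$ and $\b$ are coordinates on the group $\cN_\s$. Put
\[
s=\frac{e^{-z}\zeta}{1-\zeta}=e^{-z}\frac{bz+i\b}{z^2-bz-i\b},\qquad c=1-\frac2z-\frac{2s}{1+s}.
\]
The vector $\psi(c)$ is proportional to $w(0,\la)e^{-i\la j}C^{-1}\left[\begin{smallmatrix}1\\0\end{smallmatrix}\right]$, with a factor which is $O(e^{i\la})$. By \eqref{glue}, $U(\t)\psi(c)=O(e^{i\la\t})$ for $1<\t<2$. Lemma~\ref{lemker}(a) and inversion of the Laplace transform now give all locally integrable accelerants of $a$:
\[
k(t)=1\quad(0<t<1),\qquad k(t)=1+\overline{y(t-1)}\quad(1<t<2),
\]
where
\[
y''=by'+i\b y,\qquad y(0)=b,\qquad y'(0)=b^2+i\b .
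\]
The continuous accelerants are those with $b=0$. On $(1,2)$ they are the functions $1+\mu\sinh(\mu(t-1))$ with $\mu^2$ purely imaginary. The only continuously differentiable accelerant is $k\equiv1$.

Small changes of this potential show how the conditions of Theorem~\ref{main1} act. For a complex constant $\kappa$, the function $\kappa/(1-\t)$ has a locally integrable accelerant on $(-2,2)$ exactly when $|\kappa|$ is an integer. The function $\kappa+1/(1-\t)$ has accelerants of class $L^p$ for every $p<\infty$, and it has one of class $C$ exactly when $\kappa$ is purely imaginary.

\begin{thebibliography}{99}

\bibitem{AHM} S. Albeverio, R. Hryniv, and Ya. Mykytyuk, Reconstruction of radial Dirac operators, \emph{J. Math. Phys.} \textbf{48} (2007), 043501.

\bibitem{AGKLS1} D. Alpay, I. Gohberg, M.A. Kaashoek, L. Lerer, and A.L. Sakhnovich, Krein systems, \emph{Oper. Theory Adv. Appl.} \textbf{191} (2009), 19--36; arXiv:0903.4778.

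\bibitem{AGKLS2} D. Alpay, I. Gohberg, M.A. Kaashoek, L. Lerer, and A.L. Sakhnovich, Krein systems and canonical systems on a finite interval: accelerants with a jump discontinuity at the origin and continuous potentials, \emph{Integral Equations Operator Theory} \textbf{68} (2010), 115--150; arXiv:0912.4444.

\bibitem{BEKT} A. Beigl, J. Eckhardt, A. Kostenko, and G. Teschl, On spectral deformations and singular Weyl functions for one-dimensional Dirac operators, \emph{J. Math. Phys.} \textbf{56} (2015), 012102.

\bibitem{D} S.A. Denisov, Continuous analogs of polynomials orthogonal on the unit circle and Krein systems, \emph{Int. Math. Res. Surv.} (2006), Art. ID 54517.

\bibitem{FKS} B. Fritzsche, B. Kirstein, and A.L. Sakhnovich, Completion problems and scattering problems for Dirac type differential equations with singularities, \emph{J. Math. Anal. Appl.} \textbf{317} (2006), 510--525.

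\bibitem{GH} I. Gohberg and G. Heinig, On matrix integral operators on a finite interval with kernels depending on the difference of the arguments (Russian), \emph{Rev. Roumaine Math. Pures Appl.} \textbf{20} (1975), 55--73.

\bibitem{GY} O. Gorbunov and V. Yurko, Recovering Dirac systems with singularities in interior points, arXiv:1501.07763.

\bibitem{GN} P.G. Grinevich and S.P. Novikov, Singular soliton operators and indefinite metrics, \emph{Bull. Braz. Math. Soc. (N.S.)} \textbf{44} (2013), 809--840.

\bibitem{KW} M. Kaltenb\"ack and H. Woracek, Pontryagin spaces of entire functions VI, \emph{Acta Sci. Math. (Szeged)} \textbf{76} (2010), 511--560.

\bibitem{K} M.G. Krein, Continuous analogues of propositions on polynomials orthogonal on the unit circle (Russian), \emph{Dokl. Akad. Nauk SSSR} \textbf{105} (1955), 637--640.

\bibitem{KL} M.G. Krein and H. Langer, On some continuation problems which are closely related to the theory of operators in spaces $\Pi_\kappa$. IV, \emph{J. Operator Theory} \textbf{13} (1985), 299--417.

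\bibitem{LLS} H. Langer, M. Langer, and Z. Sasv\'ari, Continuations of Hermitian indefinite functions and corresponding canonical systems: an example, \emph{Methods Funct. Anal. Topology} \textbf{10} (2004), 39--53.

\bibitem{LW} M. Langer and H. Woracek, Dependence of the Weyl coefficient on singular interface conditions, \emph{Proc. Edinburgh Math. Soc.} \textbf{52} (2009), 445--487.

\bibitem{MP} Ya.V. Mykytyuk and D.V. Puyda, On the accelerants of non-self-adjoint Dirac operators, arXiv:1410.3210.

\bibitem{PS} A. Pressley and G. Segal, \emph{Loop Groups}, Clarendon Press, Oxford, 1986.

\bibitem{P} D.V. Puyda, Inverse spectral problems for Dirac operators with summable matrix-valued potentials, \emph{Integral Equations Operator Theory} \textbf{74} (2012), 417--450.

\bibitem{RS1} J. Rovnyak and L.A. Sakhnovich, Spectral problems for some indefinite cases of canonical differential equations, \emph{J. Operator Theory} \textbf{51} (2004), 115--139.

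\bibitem{RS2} J. Rovnyak and L.A. Sakhnovich, Inverse problems for canonical differential equations with singularities, \emph{Oper. Theory Adv. Appl.} \textbf{179} (2008), 257--288.

\bibitem{S} A.L. Sakhnovich, On the GBDT version of the B\"acklund--Darboux transformation and its applications to the linear and nonlinear equations and Weyl theory, arXiv:0909.1537.

\end{thebibliography}

\end{document}
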